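\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\DeclareMathOperator{\card}{card}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Short Proof for the Multiple Packing Densities of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sriamorn proved that the $k$-fold translative packing density and the $k$-fold lattice packing density of a triangle both equal $\frac{2k^2}{2k+1}$. We give a short, self-contained proof. The triangles of a packing are enlarged slightly, and the resulting excess over multiplicity $k$ is covered by $2k+1$ small triangles per member of the packing. A comparison of areas then gives the sharp bound.
\end{abstract}

\section{Introduction}

Fix a positive integer $k$ and a convex disk $K$. Translates $K+p_1,\ldots,K+p_N$, not necessarily distinct, form a \emph{$k$-fold translative packing} of a set $D\subset\mathbb{R}^2$ if they lie in $D$ and no point is interior to $k+1$ of them. Write $|\cdot|$ for area, put $I=[0,1)$, and let $M(K,k,l)$ be the largest possible $N$ when $D=lI^2$. The \emph{$k$-fold translative packing density} of $K$ is
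$$\delta_T^k(K)=\limsup_{l\rightarrow\infty}\frac{M(K,k,l)|K|}{l^2}.$$
The \emph{$k$-fold lattice packing density} $\delta_L^k(K)$ is obtained by admitting only lattice arrangements, so $\delta_L^k(K)\leq\delta_T^k(K)$. If a lattice $\Lambda$ of determinant $d(\Lambda)$ is such that no point is interior to $k+1$ of the sets $K+p$, $p\in\Lambda$, then $\delta_L^k(K)\geq |K|/d(\Lambda)$.

For $k=1$, Rogers \cite{rogers} showed that the two densities agree for every convex disk, and F\'ary \cite{fary} found the value $\frac23$ for triangles. For general $k$, Sriamorn determined the lattice density of a triangle in \cite{lattice} and the translative density in \cite{packing}. The corresponding covering problem is settled in \cite{lattice,covering}. The subject of this note is the main theorem of \cite{packing}.

\begin{thm}[Sriamorn]\label{main_thm}
If $T$ is a triangle and $k$ is a positive integer, then
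$$\delta_T^k(T)=\delta_L^k(T)=\frac{2k^2}{2k+1}.$$
\end{thm}

The only earlier proof known to us is the one in \cite{packing}. It first reduces to packings without repeated members, and then encloses each triangle in a stair polygon. It shows that these polygons again form a $k$-fold packing, and bounds their average number of steps by studying how their boundaries meet. It concludes with the least area of a stair polygon around $T$, a convexity inequality, and the value of $\delta_L^k(T)$ from \cite{lattice}.

Our proof builds no cells around the triangles and uses none of these steps. It rests on the following statements.
\begin{itemize}
\item A $k$-fold translative packing with $N$ triangles has at most $(2k+1)N$ \emph{light pairs} (Definition \ref{def_light} and Lemma \ref{few_pairs}). To each of them we attach a translate of $\varepsilon T$.
\item If the $N$ triangles are enlarged by the factor $1+\varepsilon$, then a point lying in $d$ enlarged triangles lies in at least $d-k$ of the attached ones (Lemma \ref{excess}).
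\item One explicit lattice gives a $k$-fold packing of density $\frac{2k^2}{2k+1}$ (Lemma \ref{lattice_lemma}).
\end{itemize}
The first two statements, integrated with $\varepsilon=\frac1{2k}$, give the upper bound. The third gives the lower bound.

Several ingredients have predecessors, although no result of these works is needed below. Comparing translates by the sum of their coordinates comes from \cite{packing}, and Lemma \ref{few_pairs} takes over the role of the count of steps there. Enlarging the members of a packing and controlling the overlap is an old idea of Blichfeldt \cite{blichfeldt}. In general position, light pairs of distinct points are edges of a higher-order triangular-distance Delaunay graph, and Lemma \ref{few_pairs} is the nearest-neighbour count for such graphs described by Biniaz, Maheshwari and Smid \cite{bms}, applied in two of the three cones. For related counts of the subsets cut out by homothets of a convex disk, see Axenovich and Ueckerdt \cite{au}. The lattice is one of those found in \cite{lattice}; we check it by the classical pairing used for round-robin tournaments.

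\section{Some Notations}

Place one vertex of $T$ at the origin, and take coordinates $(x,y)$ along the two sides at this vertex, so that
$$T=\{(x,y): x\geq0,\ y\geq0,\ x+y\leq1\}.$$
Areas and the square $lI^2$ keep their original meaning. Put $s(x,y)=x+y$, and write $p\leq q$ if this inequality holds in both coordinates. For $t>0$,
\begin{equation}\label{membership}
q\in p+tT\quad\Longleftrightarrow\quad p\leq q\ \text{ and }\ s(p)\geq s(q)-t.
\end{equation}

Let $T+p_1,\ldots,T+p_N$ be a $k$-fold translative packing, with $p_h=(x_h,y_h)$ and $s_h=x_h+y_h$. Let $<_x$ be the linear order on the indices $1,\ldots,N$ by increasing $x_h$, and $<_y$ the linear order by increasing $y_h$, with ties broken by index. Thus repeated points and equal coordinates are allowed. The packing condition enters only through the next observation.

\begin{lem}\label{packing_condition}
Let $A$ be a set of $k+1$ indices, and let $c$ be a point with $p_h\leq c$ for all $h\in A$. Then $s(c)\geq s_h+1$ for some $h\in A$.
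\end{lem}
\begin{proof}
Otherwise, for small $\eta>0$, the point $c+(\eta,\eta)$ is interior to all the $k+1$ triangles $T+p_h$, $h\in A$.
\end{proof}

\section{The Construction of Small Triangles}

For indices $i$ and $j$, put $c_{ij}=(x_i,y_j)$ and
$$D_{ij}=\{h:\ h\leq_x i,\ \ h\leq_y j,\ \ s_h\geq\min(s_i,s_j)\}.$$
When $j<_x i$ and $i<_y j$, the point $c_{ij}$ is a vertex of the smallest homothet of $-T$ containing $p_i$ and $p_j$. Apart from ties, $D_{ij}$ lists the points $p_h$ in this homothet.

\begin{defn}\label{def_light}
An ordered pair $(i,j)$ is \emph{light} if either $i=j$, or
$$j<_x i,\qquad i<_y j,\qquad \card D_{ij}\leq k+1.$$
The set of light pairs is denoted by $\mathcal{L}$.
\end{defn}

The small triangles are the sets $c_{ij}+\varepsilon T$ with $(i,j)\in\mathcal{L}$.

\begin{lem}\label{few_pairs}
$\card\mathcal{L}\leq(2k+1)N$.
\end{lem}
\begin{proof}
Fix $j$, and let $J$ be the set of those $i\neq j$ for which $(i,j)$ is light and $s_i\geq s_j$. If $J$ is nonempty, let $m$ be its last element in the order $<_x$. Every $h\in J\cup\{j\}$ satisfies $h\leq_x m$, $h\leq_y j$ and $s_h\geq s_j$. Hence $J\cup\{j\}\subset D_{mj}$, and $\card J\leq k$ because $(m,j)$ is light.

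So at most $kN$ light pairs have $i\neq j$ and $s_i\geq s_j$. Exchanging the roles of the two coordinates, at most $kN$ have $i\neq j$ and $s_j\geq s_i$. The pairs with $i=j$ add $N$ more.
\end{proof}

\begin{lem}\label{excess}
For every $\varepsilon>0$ and every point $q$,
$$\card\{h: q\in p_h+(1+\varepsilon)T\}\ \leq\ k+\card\{(i,j)\in\mathcal{L}: q\in c_{ij}+\varepsilon T\}.$$
\end{lem}
\begin{proof}
By (\ref{membership}), the set on the left is
$$P=\{h:\ p_h\leq q,\ \ s_h\geq s(q)-1-\varepsilon\}.$$
Let $i\in P$ have at least $k$ predecessors in $P$ in the order $<_x$. All but at most $k$ elements of $P$ are of this kind, so it suffices to find a $j$ such that $q\in c_{ij}+\varepsilon T$ and $(i,j)$ is light.

Let $B$ consist of the first $k$ elements of $\{h\in P:h<_x i\}$ in the order $<_y$. Put $A=B\cup\{i\}$, and let $j$ be the last element of $A$ in the order $<_y$. Then $p_h\leq c_{ij}\leq q$ for all $h\in A$. By Lemma \ref{packing_condition}, some $h\in A\subset P$ satisfies
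$$s(c_{ij})\geq s_h+1\geq s(q)-\varepsilon.$$
Hence $q\in c_{ij}+\varepsilon T$ by (\ref{membership}).

If $j=i$, the pair is light by definition. Otherwise $j\in B$, so $j<_x i$ and $i<_y j$. Let $h\in D_{ij}\setminus\{i\}$. Then $p_h\leq c_{ij}\leq q$ and $s_h\geq\min(s_i,s_j)\geq s(q)-1-\varepsilon$, so $h\in P$. As $h<_x i$ and $h\leq_y j\in B$, the choice of $B$ gives $h\in B$. Therefore $D_{ij}\subset A$, and $(i,j)$ is light.
\end{proof}

\section{The Construction of a Lattice Packing}

\begin{lem}\label{lattice_lemma}
$\delta_L^k(T)\geq\frac{2k^2}{2k+1}$.
\end{lem}
\begin{proof}
Let $\Lambda=\{(a,b)\in\mathbb{Z}^2: a\equiv b \pmod{2k+1}\}$, and fix a point $(x,y)$. To each $(a,b)\in\Lambda$ such that $(x,y)$ is interior to $(a,b)+2kT$, assign the integers
$$u=\lfloor x\rfloor-a,\qquad v=2k-(\lfloor y\rfloor-b).$$
From $x>a$, $y>b$ and $(x-a)+(y-b)<2k$ we get $0\leq u<v\leq2k$. So distinct lattice points give distinct two-element subsets $\{u,v\}$ of $\{0,1,\ldots,2k\}$. All these subsets have the same sum modulo $2k+1$, namely $\lfloor x\rfloor-\lfloor y\rfloor+2k$. Each element thus determines its partner, so the subsets are pairwise disjoint, and there are at most $k$ of them.

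Hence $2kT+\Lambda$, and with it $T+\frac1{2k}\Lambda$, is a $k$-fold lattice packing. The lattice $\Lambda$ has index $2k+1$ in $\mathbb{Z}^2$, whose unit cell has area $2|T|$. The density is therefore
$$\frac{(2k)^2|T|}{(2k+1)\cdot2|T|}=\frac{2k^2}{2k+1}.\qedhere$$
\end{proof}

\section{Proof of Main Theorem}

Let $T+p_1,\ldots,T+p_N$ be a $k$-fold translative packing of $lI^2$, and take $\varepsilon=\frac1{2k}$. Every enlarged triangle $p_h+(1+\varepsilon)T=(p_h+T)+\varepsilon T$ lies in the set $E=lI^2+\varepsilon T$, whose area is $l^2+O(l)$. Integrating the inequality of Lemma \ref{excess} over $q\in E$ and applying Lemma \ref{few_pairs}, we get
$$N(1+\varepsilon)^2|T|\leq k|E|+(2k+1)N\varepsilon^2|T|.$$
Since $(1+\varepsilon)^2-(2k+1)\varepsilon^2=\frac{2k+1}{2k}$, this says that
$$N|T|\leq\frac{2k^2}{2k+1}\,|E|.$$
Divide by $l^2$ and let $l\rightarrow\infty$. Together with Lemma \ref{lattice_lemma}, this yields
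$$\frac{2k^2}{2k+1}\leq\delta_L^k(T)\leq\delta_T^k(T)\leq\frac{2k^2}{2k+1},$$
and Theorem \ref{main_thm} follows. \qed

\end{document}
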